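\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\title{The gonality of tropical curves with a given Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gonality, metric graphs, tropical plane curves, Newton polygons, lattice width}
\subjclass[2020]{14T15, 14H51, 14M25, 52B20}

\begin{document}

\begin{abstract}
We show that every lattice polygon $\Delta$ is the Newton polygon of a smooth tropical plane curve of gonality $\lw(\Delta^{(1)})+2$, apart from one polygon for which the value is $3$. Here $\lw(\Delta^{(1)})$ is the lattice width of the convex hull of the interior lattice points. This number is the gonality of the corresponding algebraic curves, and the result proves a conjecture on metric graphs made by Castryck and Cools in 2011. It follows that the same formula gives the gonality of a generic curve with Newton polygon $\Delta$ in every characteristic.
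\end{abstract}

\maketitle

\section{Introduction}

Linear systems on graphs and metric graphs \cite{BN, MZ} are tied to those on algebraic curves by Baker's Specialization Lemma \cite{Bak}: when a curve degenerates to a graph, the gonality can only drop. Given a family of curves, one would like to find a degeneration in which it does not. For smooth plane curves of degree $d$, Cools and Panizzut \cite{CP} proved that the complete graph $K_d$ retains the gonality, and in fact the whole gonality sequence. This paper settles the question of gonality for curves with an arbitrary Newton polygon.

Let $\Delta\subset\RR^2$ be a two-dimensional lattice polygon. Its {\sl interior hull} $\Delta^{(1)}$ is the convex hull of its interior lattice points. The {\sl lattice width} $\lw$ of a polygon is the least length of its image under a non-zero linear form with integer coefficients, and $\lw(\emptyset)=-1$. We write $\cong$ for unimodular equivalence, and put
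\[
\Sigma=\conv\{(0,0),(1,0),(0,1)\},\qquad \Upsilon=\conv\{(-1,-1),(1,0),(0,1)\}.
\]
The {\sl expected gonality} of $\Delta$ is
\[
c(\Delta)=\begin{cases}\lw(\Delta^{(1)})+2 & \textrm{if } \Delta\not\cong 2\Upsilon,\\ 3 & \textrm{if } \Delta\cong 2\Upsilon.\end{cases}
\]
Our main result is the following. The definitions are recalled in Section \ref{prelim}.

\begin{thm}\label{main}
For every two-dimensional lattice polygon $\Delta$ there is a smooth tropical plane curve $\Gamma$ with Newton polygon $\Delta$ such that $\gon(\Gamma)=c(\Delta)$. It can be defined by a tropical polynomial with integer coefficients.
\end{thm}

\begin{cor}\label{generic}
Over any algebraically closed field, the curve defined by a generic Laurent polynomial with Newton polygon $\Delta$ has gonality $c(\Delta)$.
\end{cor}

The inequality $\gon(\Gamma)\leq c(\Delta)$ is known, and we recall it in Section \ref{upper}. To reach equality, we subdivide $\Delta$ along its iterated interior hulls. The dual graph then consists of concentric rings joined by spokes. Each ring should cost two chips, but a divisor might save chips by sending them from one ring to the next. In Section \ref{hulls} we show that, outside a few special families, one of the interior hulls has at least $c(\Delta)$ lattice points on its boundary. In Section \ref{sharp} we shrink everything inside this hull to a point and prove that the spokes crossing its boundary rule out any saving. The theorem follows by induction. Corollary \ref{generic} is deduced in Section \ref{curves}, and Section \ref{open} indicates the limits of the method.

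\medskip

The problem goes back to Castryck and Cools \cite{CC12}. They conjectured that a generic curve with Newton polygon $\Delta$ has gonality $c(\Delta)$. They reduced this to the conjecture that some regular subdivision of $\Delta$ has a dual metric graph of gonality $c(\Delta)$, see \cite[Conjecture 3 and Erratum]{CC12}. The idea of subdividing along the iterated interior hulls is also theirs. The statement on curves was later proved in characteristic zero, for all non-degenerate polynomials, by Kawaguchi \cite{Kaw} and by Castryck and Cools \cite{CC17}. Those proofs use the geometry of surfaces and, as noted in \cite{CC17}, they do not imply the conjecture on metric graphs.

Recently, Leitz, Morrison, Newman-Taylor and Wang \cite{LMNW} showed that all smooth tropical curves have the expected gonality when $c(\Delta)\leq3$. They also constructed curves of the expected gonality for maximal polygons whose genus is large compared to their lattice width. Theorem \ref{main} proves the conjecture on metric graphs for all polygons.

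\section{Linear systems and tropical plane curves}\label{prelim}

Let $\Gamma$ be a compact connected metric graph. A {\sl divisor} is a finite integer combination of points of $\Gamma$, and we view an effective divisor as a collection of {\sl chips}. A {\sl rational function} is a continuous piecewise linear function $f$ with integer slopes. The coefficient of $\dv(f)$ at a point is the sum of the incoming slopes. We write $D\sim D+\dv(f)$, and $|D|$ for the set of effective divisors equivalent to $D$.

A divisor $D$ has {\sl positive rank} if $|D-(v)|\neq\emptyset$ for all $v\in\Gamma$. The {\sl gonality} $\gon(\Gamma)$ is the least degree of such a divisor. It is at least $2$ if $\Gamma$ contains a cycle.

A divisor $D$ is {\sl $q$-reduced} if it is effective away from $q$, and every non-empty closed connected set $A$ not containing $q$ has a point $x$ at which more than $D(x)$ directions leave $A$. Every divisor is equivalent to a unique $q$-reduced one, which is effective if $|D|\neq\emptyset$ \cite{MZ}.

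\begin{lem}\label{basic}
Let $D$ and $D+\dv(f)$ be effective of degree $k$, and let $A$ be the set where $f$ attains its minimum.
\begin{enumerate}
\item[(a)] The slopes of $f$ are at most $k$ in absolute value. As one moves along an edge, the slope increases at a point $x$ by at most $D(x)$.
\item[(b)] At each $x\in A$, the number of directions leaving $A$ is at most $D(x)$, and the coefficient of $D+\dv(f)$ is at most $D(x)$.
\item[(c)] If $D$ is $q$-reduced, then $q\in A$. In particular no member of $|D|$ has more chips at $q$ than $D$.
\end{enumerate}
\end{lem}

\begin{proof}
For a general real number $\lambda$, the degree of $\dv(f)$ on $\{f<\lambda\}$ is minus the sum of the absolute slopes at the points where $f=\lambda$. This degree is at least $-k$, which bounds the slopes. The rest of (a) and (b) follows from $\dv(f)\geq -D$, because the outgoing slopes at a point of $A$ are non-negative, and positive in the directions leaving $A$. Part (c) follows from (b).
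\end{proof}

We will let edge lengths vary. Suppose that the metric graphs $\Gamma_t$ have the same underlying finite graph, and that the length of each edge converges as $t\to0$. The {\sl limit} $\Gamma_0$ is obtained by contracting the edges whose length tends to zero. The following is a form of the usual semicontinuity argument, compare \cite{Bak, LPP}.

\begin{lem}\label{limit}
Let $D_t$ and $E_t=D_t+\dv(f_t)$ be effective divisors of degree $k$ on $\Gamma_t$, where $f_t$ vanishes at a fixed vertex. Every sequence $t\to0$ has a subsequence along which $D_t$, $E_t$ and $f_t$ converge to divisors $D$, $E$ and a rational function $f$ on $\Gamma_0$ with $E=D+\dv(f)$.
\end{lem}

\begin{proof}
Subdivide $\Gamma_t$ at the chips of $D_t$ and $E_t$, so that $f_t$ is linear on each segment. By Lemma \ref{basic}(a), we may pass to a subsequence along which the subdivided graph, the coefficients and the slopes are constant, and the lengths of the segments converge. Then $f_t$ converges to a function $f$ with the same slopes on the segments that survive. A contracted segment contributes opposite amounts to $\dv(f_t)$ at its two ends. Hence $\dv(f_t)$ converges to $\dv(f)$.
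\end{proof}

\begin{defi}
A function $\omega:\Delta\cap\ZZ^2\to\RR$ has a lower convex envelope, whose domains of linearity form a {\sl regular subdivision} of $\Delta$. Suppose that this subdivision is a unimodular triangulation. The metric graph $\Gamma(\omega)$ has a vertex for each triangle and an edge for each pair of triangles sharing a side. The length of this edge is the lattice length of the difference of the gradients of the envelope on the two triangles. We call $\Gamma(\omega)$ a {\sl smooth tropical plane curve with Newton polygon $\Delta$}.

Each primitive segment of $\partial\Delta$ lies in a single triangle, and the corresponding vertex is the {\sl foot} of the segment.
\end{defi}

Thus $\Gamma(\omega)$ is the bounded part of the curve defined by the tropical polynomial with coefficients $\omega$. The unbounded rays are attached at the feet and do not affect the gonality. The genus of $\Gamma(\omega)$ is the number of interior lattice points of $\Delta$. For a fixed triangulation, the edge lengths are linear in $\omega$. A generic small perturbation of $u\mapsto\|u\|^2$ always gives a unimodular triangulation.

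\section{An upper bound for the gonality}\label{upper}

We need the following fact on lattice widths.

\begin{thm}[\cite{CC12, LS}]\label{width}
If a two-dimensional lattice polygon $\Delta$ is not equivalent to a multiple of $\Sigma$, then $\lw(\Delta)=\lw(\Delta^{(1)})+2$.
\end{thm}

So $c(\Delta)=\lw(\Delta)$ unless $\Delta\cong2\Upsilon$ or $\Delta\cong d\Sigma$. In the latter case $c(\Delta)=\max\{d-1,1\}$. The next statement is contained in \cite{CC12} and \cite[Theorem 3.3]{LMNW}. We recall the argument, since we use it again in Section \ref{curves}.

\begin{prop}\label{upperbound}
Every smooth tropical plane curve $\Gamma(\omega)$ with Newton polygon $\Delta$ has gonality at most $c(\Delta)$.
\end{prop}

\begin{proof}
Let $K$ be a complete algebraically closed non-archimedean field with value group $\RR$. Let $F$ be a Laurent polynomial over $K$, supported on $\Delta$, whose coefficients have valuations $\omega$. As the triangulation is unimodular, $F$ is non-degenerate, and $\Gamma(\omega)$ is a skeleton of the smooth projective model $X$ of $F=0$, see \cite{BPR}. The Specialization Lemma \cite{Bak, BJ} gives $\gon(\Gamma(\omega))\leq\gon(X)$.

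A suitable monomial has degree $\lw(\Delta)$ on $X$. If $\Delta\cong d\Sigma$ with $d\geq2$, then $X$ is a plane curve of degree $d$, and projection from one of its points has degree $d-1$. If $\Delta\cong2\Upsilon$, then $X$ has genus $4$ and hence gonality at most $3$. In all cases $\gon(X)\leq c(\Delta)$.
\end{proof}

\section{Iterated interior hulls}\label{hulls}

Put $\Delta_0=\Delta$ and $\Delta_{i+1}=\Delta_i^{(1)}$. These polygons are the ``onion skins'' of Haase and Schicho \cite{HS}. For a primitive linear form $n$, let $h_i(n)$ be the maximum of $n$ on $\Delta_i$, and let $\ell_i(n)\geq0$ be the lattice length of the face where it is attained. We set
\[
b_i=\sum_n\ell_i(n),\qquad w_i=\lw(\Delta_i).
\]
If $\Delta_i$ is two-dimensional, $b_i$ is the number of lattice points on its boundary. If it is a segment, $b_i$ is twice its length.

We use some standard facts on smooth complete fans $\cF$ in the plane, see \cite{Ful}. Rays are identified with their primitive generators. If $n'$ and $n''$ are the neighbours of a ray $n$, then
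\[
n'+n''=a_{\cF}(n)\,n
\]
for an integer $a_{\cF}(n)$. The number $\kappa(\cF)=\sum_n(2-a_{\cF}(n))$ is the self-intersection of the canonical class of the toric surface. Any smooth refinement of $\cF$ is obtained by repeatedly inserting the sum of two neighbouring rays. Each insertion raises $a$ by one on these two rays and lowers $\kappa$ by one.

An integer function $h$ on the rays extends, linearly on each cone, to the support function of a possibly degenerate lattice polygon if and only if all the numbers
\begin{equation}\label{length}
h(n')+h(n'')-a_{\cF}(n)h(n)
\end{equation}
are non-negative. These numbers are then the lattice lengths of the faces.

If $\Delta_i$ is two-dimensional, let $\cF_i$ be the minimal smooth refinement of its outer normal fan. Every other smooth refinement refines $\cF_i$. We write $a_i=a_{\cF_i}$ and $\kappa_i=\kappa(\cF_i)$. By minimality, every ray of $\cF_i$ with $a_i(n)\leq1$ has $\ell_i(n)\geq1$. The following description of the interior hull is well known, compare \cite{HS}.

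\begin{lem}\label{adjoint}
Suppose that $\Delta_i$ is two-dimensional and $\Delta_{i+1}\neq\emptyset$. Then $\cF_i$ refines the normal fan of $\Delta_{i+1}$, and for each of its rays
\[
h_{i+1}(n)=h_i(n)-1,\qquad \ell_{i+1}(n)=\ell_i(n)+a_i(n)-2 .
\]
\end{lem}

\begin{proof}
The interior lattice points of $\Delta_i$ are the lattice points $u$ with $n(u)\leq h_i(n)-1$ for all rays $n$. For $h=h_i-1$, the number \eqref{length} equals $\ell_i(n)+a_i(n)-2$, so it suffices to show that this is non-negative. This is clear if $a_i(n)\geq2$. If $a_i(n)=1$, it holds because $\ell_i(n)\geq1$. If $a_i(n)\leq0$, evaluate $n'+n''-a_i(n)n=0$ at an interior lattice point to get $0\leq h(n')+h(n'')-a_i(n)h(n)$.
\end{proof}

\begin{lem}\label{concave}
Suppose that $\Delta_j$ is two-dimensional, with $j\geq1$.
\begin{enumerate}
\item[(a)] For all $n$ and $1\leq i\leq j$ we have $\ell_i(n)\geq\frac{i}{j}\,\ell_j(n)$.
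\item[(b)] We have $\kappa_0\leq\dots\leq\kappa_j$, and $b_{i+1}=b_i-\kappa_i$ whenever $i\leq j$ and $\Delta_{i+1}\neq\emptyset$. In particular the sequence $b_0,\dots,b_j$ is concave.
\item[(c)] Let $\cF$ be a smooth fan which refines $\cF_j$ and is refined by $\cF_{j-1}$. Then $\cF$ has at least three rays with $a_{\cF}(n)\leq1$, and
\[
\sum_{a_{\cF}(n)\geq3}\ell_j(n)\ \geq\ j\,\bigl(3-\kappa(\cF)\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{adjoint}, each $\cF_i$ with $i<j$ refines $\cF_{i+1}$. Part (b) follows by summing the formula for $\ell_{i+1}(n)$ over the rays.

If $\ell_j(n)>0$, then $n$ is a ray of $\cF_0,\dots,\cF_j$, and the differences $\ell_{i+1}(n)-\ell_i(n)=a_i(n)-2$ do not increase with $i$. Since $\ell_0(n)\geq0$, we obtain (a).

For a ray $n$ of $\cF$, the first $j$ of these differences are at least $a_{\cF}(n)-2$, so $\ell_j(n)\geq j(a_{\cF}(n)-2)$. A ray with $a_{\cF}(n)\geq2$ is not a vertex of the convex hull of the ray generators, because it lies in $\conv\{0,n',n''\}$. So at least three rays have $a_{\cF}(n)\leq1$. The definition of $\kappa$ now gives $\sum_{a_{\cF}(n)\geq3}(a_{\cF}(n)-2)\geq3-\kappa(\cF)$, which proves (c).
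\end{proof}

The multiples of $\Upsilon$ form a separate family. We have $(d\Upsilon)^{(1)}=(d-1)\Upsilon$ and $\lw(d\Upsilon)=2d$, and $d\Upsilon$ has $3d$ lattice points on its boundary.

\begin{lem}\label{upsilon}
If $\Delta_j\cong\Upsilon$ for some $j$, then $\Delta\cong(j+1)\Upsilon$.
\end{lem}

\begin{proof}
It suffices to show that $\Delta_1=d\Upsilon$ implies $\Delta=(d+1)\Upsilon$. Lemma \ref{adjoint} gives $\Delta\subseteq(d+1)\Upsilon$. As $(d,0)$ is interior to $\Delta$, some vertex of $\Delta$ has first coordinate greater than $d$. The only such lattice point of $(d+1)\Upsilon$ is $(d+1,0)$. The other two vertices of $(d+1)\Upsilon$ belong to $\Delta$ by symmetry.
\end{proof}

We can now find an interior hull with many boundary points.

\begin{prop}\label{barrier}
Suppose that $\Delta_1$ is two-dimensional and not equivalent to a multiple of $\Sigma$, and that $\Delta$ is not equivalent to a multiple of $\Upsilon$. Then there is an index $p\geq1$ such that $\Delta_p$ is two-dimensional and
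\[
c(\Delta)=c(\Delta_p)+2p\leq b_p .
\]
\end{prop}

\begin{proof}
Let $N\geq1$ be maximal such that $\Delta_1,\dots,\Delta_N$ are two-dimensional and not equivalent to multiples of $\Sigma$. By Lemma \ref{upsilon}, none of them is equivalent to $\Upsilon$ or $2\Upsilon$. For $1\leq p\leq N$, Theorem \ref{width} gives $c(\Delta_p)=w_p$ and $c(\Delta)=w_p+2p$. So we must find $p$ with
\[
b_p\geq w_p+2p .
\]
Either $\Delta_{N+1}$ is empty, a point or a segment, and then $w_N\leq2$, or $\Delta_{N+1}\cong d\Sigma$ with $d\geq1$, and then $w_N=d+2$ and $b_N=3d+\kappa_N$. We distinguish three cases.

\medskip
{\bf Case (1): $\kappa_0\leq1\leq\kappa_N$.} Since $\kappa$ changes by one at each insertion of a ray, there are $p\in\{1,\dots,N\}$ and a smooth fan $\cF$ between $\cF_{p-1}$ and $\cF_p$ with $\kappa(\cF)=1$. Let $S$ be its toric surface. As $h^2(-K_S)=h^0(2K_S)=0$, the Riemann--Roch theorem gives $h^0(-K_S)\geq K_S^2+1=2$. Hence there is a non-zero $m\in\ZZ^2$ with $n(m)\leq1$ for all rays $n$ of $\cF$.

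The image of $\Delta_p$ under the linear form $\det(m,\cdot)$ has length $\sum_{n(m)>0}\ell_p(n)\,n(m)$. Therefore
\[
\sum_{n(m)=1}\ell_p(n)\geq w_p .
\]
A ray with $n(m)=1$ has $a_{\cF}(n)=n'(m)+n''(m)\leq2$. So the rays with $a_{\cF}(n)\geq3$ do not appear in this sum, and by Lemma \ref{concave}(c) they contribute at least $2p$ to $b_p$. Thus $b_p\geq w_p+2p$.

\medskip
{\bf Case (2): $\kappa_0\geq2$.} We take $p=1$. For $1\leq i<N$ we have $b_i-b_{i+1}=\kappa_i\geq2=w_i-w_{i+1}$, so it suffices to check that $b_N\geq w_N+2$.
\begin{itemize}
\item If $\Delta_{N+1}$ is empty, then $w_N=1$ and $b_N\geq3$.
\item If it is a point, then $w_N=2$ and $b_N\geq4$, because $\Upsilon$ is the only polygon with one interior and three boundary lattice points.
\item If it is a segment, then $w_N=2$ and $b_N=b_{N+1}+\kappa_N\geq4$.
\item If it is equivalent to $d\Sigma$, then $b_N\geq3d+2\geq d+4$.
\end{itemize}

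\medskip
{\bf Case (3): $\kappa_N\leq0$.} We take $p=N$ and apply Lemma \ref{concave}(c) to $\cF_N$. The rays with $a_N(n)\leq1$ contribute at least $3$ to $b_N$, so
\[
b_N\geq3+N(3-\kappa_N)\geq3N+3-\kappa_N .
\]
This suffices if $w_N\leq N+3$. Otherwise $\Delta_{N+1}\cong d\Sigma$ with $d>N+1$. Adding $b_N=3d+\kappa_N$ to the last inequality gives
\[
2b_N\geq3d+3N+3\geq2(d+2+2N)=2(w_N+2N).\qedhere
\]
\end{proof}

\section{Sharpness of the upper bound}\label{sharp}

Fix $p\geq1$ such that $\Delta_p$ is two-dimensional, and a smooth tropical plane curve $\Gamma'=\Gamma(\omega')$ with Newton polygon $\Delta_p$. We first extend $\Gamma'$ to a family of curves with Newton polygon $\Delta$.

\subsection*{Rings and spokes}
For $0\leq i<p$ and a ray $n$ of $\cF_i$, let $C_i(n)$ be the convex hull of the faces of $\Delta_i$ and $\Delta_{i+1}$ on which $n$ is maximal. We discard it if both faces are points. By Lemma \ref{adjoint}, the remaining cells $C_i(n)$ are triangles and trapezoids of lattice height one, and they tile the annulus between $\partial\Delta_i$ and $\partial\Delta_{i+1}$.

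Define functions on $\Delta$ by
\[
\delta(u)=\min_{n\in\cF_0}\bigl(h_0(n)-n(u)\bigr),\qquad \omega_0(u)=\sum_{i=1}^{p}\max\{0,\,i-\delta(u)\},
\]
where $n$ runs over the rays. We have $h_i(n)\leq h_0(n)-i$ for every $n$, with equality for the rays of $\cF_{i-1}$. Hence $\delta=h_0(n)-n$ on $C_i(n)$, and $\delta\geq p$ on $\Delta_p$. So $\omega_0$ is convex, vanishes on $\Delta_p$, and has gradient $(p-i)n$ on $C_i(n)$. Its domains of linearity are $\Delta_p$ and the cells $C_i(n)$.

Let $W$ be the metric graph dual to this subdivision. It has a vertex for each cell and an edge for each primitive segment shared by two cells, with length given by the difference of the gradients as before. Explicitly:
\begin{itemize}
\item The cell $\Delta_p$ gives a vertex $o$, the {\sl hub}. We put $R_p=\{o\}$ and $x_p(n)=o$ for all $n$.
\item For $0\leq i<p$, the cells $C_i(n)$ give the vertices $x_i(n)$ of a cycle $R_i$, which we call a {\sl ring}.
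\item For $1\leq i\leq p$ and $\ell_i(n)>0$, the vertices $x_{i-1}(n)$ and $x_i(n)$ are joined by $\ell_i(n)$ edges of length one, which we call {\sl spokes}.
\end{itemize}

Extend $\omega'$ to $\Delta\cap\ZZ^2$ by using a generic small perturbation of $u\mapsto\|u\|^2$ on the lattice points outside $\Delta_p$. For small $t>0$, the function $\omega_0+t\omega'$ induces a fixed subdivision, obtained by subdividing each of the above cells according to $\omega'$, see \cite[Section 2.3]{DRS}. On $\Delta_p$ this is the given triangulation. On $C_i(n)$ it is also a unimodular triangulation: $\omega'$ is strictly convex along the two bases, and by genericity no slope occurs on both.

We obtain smooth tropical plane curves
\[
\Gamma_t=\Gamma(\omega_0+t\omega')
\]
with Newton polygon $\Delta$ and limit $W$. The subgraph contracted to $o$ is a copy of $\Gamma'$ scaled by $t$. The edges leaving it become the spokes $e$ at the hub, and they are attached at the feet $y_e$ of $\Gamma'$.

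\subsection*{Passing to the limit}

\begin{defi}
An effective divisor $D$ on $W$ is {\sl admissible} if for every $v\in W$ there is a rational function $f\geq0$ with $f(o)=0$ and $D+\dv(f)\geq(v)$. We call such an $f$ a {\sl witness} for $v$.
\end{defi}

By Lemma \ref{basic}(b), a witness for $v$ satisfies $f(v)>0$ whenever $D(v)=0$. The next lemma says that the hub remembers the gonality of $\Gamma'$.

\begin{lem}\label{hub}
Fix a vertex $q$ of $\Gamma'$. For a sequence $t\to0$, let $D_t$ be a $q$-reduced divisor of degree $k$ and positive rank on $\Gamma_t$, and suppose that $D_t$ converges to $D$. Then $D$ is admissible and $D(o)\geq\gon(\Gamma')$.

More precisely, for every $v\in W$ there are a witness $f$ for $v$ and a divisor $D'$ on $\Gamma'$ of degree $D(o)$ and positive rank such that
\[
\Bigl|D'-\sum_e s_e\,(y_e)\Bigr|\neq\emptyset .
\]
Here $e$ runs over the spokes at the hub, and $s_e\geq0$ is the outgoing slope of $f$ at $o$ along $e$.
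\end{lem}

\begin{proof}
Choose points $v_t$ converging to $v$, and functions $f_t$ with $f_t(q)=0$ and $D_t+\dv(f_t)\geq(v_t)$. By Lemma \ref{basic}(c) we have $f_t\geq0$. By Lemma \ref{limit}, a subsequence converges to a witness $f$ for $v$.

Choose $\varepsilon\in(0,\frac12)$ such that, on each spoke at the hub and within distance $2\varepsilon$ of $o$, the function $f$ is linear and $D$ has no chips except at $o$. Take $t$ small in the subsequence. In $\Gamma_t$, let $I_e$ be the initial segment of length $\varepsilon$ of the edge $e$, with the foot $y_e$ removed, and let $z_e$ be its far end. Let $d_e$ be the number of chips of $D_t$ on $I_e$. Identifying $\Gamma'$ with its scaled copy, put
\[
D'=D_t|_{\Gamma'}+\sum_e d_e\,(y_e).
\]
For small $t$ this divisor has degree $D(o)$.

Let $g$ be any rational function on $\Gamma_t$ with $g(q)=0$ and $D_t+\dv(g)\geq0$. Write $\sigma_e$ for its outgoing slope at $y_e$ along $e$. Then
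\begin{equation}\label{restrict}
D'+\dv(g|_{\Gamma'})=\bigl(D_t+\dv(g)\bigr)\big|_{\Gamma'}+\sum_e(\sigma_e+d_e)\,(y_e).
\end{equation}
By Lemma \ref{basic}(a), the slopes of $g$ on $I_e$ are at most $\sigma_e+d_e$. Therefore
\begin{equation}\label{slope}
\sigma_e+d_e\geq\frac{g(z_e)-g(y_e)}{\varepsilon}.
\end{equation}
Now $g\geq0$, and $g(y_e)\leq kt\operatorname{diam}(\Gamma')<\varepsilon$ for small $t$. So the integer $\sigma_e+d_e$ exceeds $-1$ and is non-negative. We can choose $g$ such that $D_t+\dv(g)$ contains any given point of $\Gamma'$, so \eqref{restrict} shows that $D'$ has positive rank.

Finally, take $g=f_t$. The right side of \eqref{slope} tends to $s_e$, so $\sigma_e+d_e\geq s_e$ for small $t$. The last assertion follows from \eqref{restrict}.
\end{proof}

Suppose that $\gon(\Gamma_t)\leq k$ for arbitrarily small $t$. After adding chips, reducing at $q$ and passing to a subsequence, we are in the situation of Lemma \ref{hub}. So a lower bound on the degree of admissible divisors with $D(o)\geq\gon(\Gamma')$ is also a lower bound on $\gon(\Gamma_t)$ for small $t$.

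\subsection*{Counting chips}
The following estimate is the heart of the proof.

\begin{prop}\label{count}
Let $\gamma\geq1$ be an integer with $b_p\geq\gamma+2p$. Then every admissible divisor $D$ on $W$ with $D(o)\geq\gamma$ has degree at least $\gamma+2p$.
\end{prop}

\begin{proof}
Put $\mu_p=\gamma$, and $\mu_j=2$ for $j<p$. The sequence $b_j-2j$ is concave by Lemma \ref{concave}(b). It is at least $3$ at $j=0$ and at least $1$ at $j=p$, so it exceeds $1$ for $j<p$. Hence
\begin{equation}\label{bj}
b_j\geq\mu_j+2j\qquad(1\leq j\leq p).
\end{equation}

If every ring carries at least two chips, we are done. Otherwise, let $\sigma\in\{1,\dots,p\}$ be maximal such that $R_{\sigma-1}$ carries at most one chip. Then $R_i$ carries at least $\mu_i$ chips for $\sigma\leq i\leq p$.

Choose a point $v\in R_{\sigma-1}$ with $D(v)=0$ and a witness $f$ for $v$. The set $A=\{f=0\}$ contains $o$ but not $v$. By Lemma \ref{basic}(b), we can assign to each direction leaving $A$ its own chip of $D$, located at the base point of that direction. If a ring meets both $A$ and its complement, then at least two directions along the ring leave $A$. In particular, $R_{\sigma-1}$ is disjoint from $A$.

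Let $j\geq\sigma$ be minimal with $R_j\subseteq A$. We count three disjoint groups of chips.

\smallskip
{\sl The rings $R_\sigma,\dots,R_{j-1}$.} Each of them carries two chips that are not assigned to a direction along a spoke. Indeed, if the ring meets $A$, two chips are assigned to directions along the ring. If it does not, none of its chips is assigned at all. This gives $2(j-\sigma)$ chips.

\smallskip
{\sl The spokes.} Let $\ell_j(n)>0$. Since $x_j(n)\in A$ and $x_{\sigma-1}(n)\notin A$, we can choose $i\in\{\sigma,\dots,j\}$ with $x_i(n)\in A$ and $x_{i-1}(n)\notin A$. Each of the $\ell_i(n)$ spokes between these vertices contains a direction leaving $A$, based at $x_i(n)$ or at an interior point. Select one for each spoke, and take the chip assigned to it.

Doing this for all $n$, suppose that $s$ of the selected chips lie on $R_j$. These arise only when $i=j$. Since $\ell_i(n)\geq\frac{\sigma}{j}\ell_j(n)$ by Lemma \ref{concave}(a), the number of selected chips outside $R_j$ is at least $\frac{\sigma}{j}(b_j-s)$.

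\smallskip
{\sl The set $R_j$.} It carries at least $\max\{s,\mu_j\}$ chips.

\smallskip
Using $\sigma\leq j$ and \eqref{bj}, we find that the three groups contain at least
\[
2(j-\sigma)+\frac{\sigma}{j}(b_j-s)+\max\{s,\mu_j\}\ \geq\ 2(j-\sigma)+\frac{\sigma}{j}(b_j-\mu_j)+\mu_j\ \geq\ 2j+\mu_j
\]
chips. If $j=p$, this is the desired bound. If $j<p$, then $R_{j+1},\dots,R_p$ carry at least $2(p-j-1)+\gamma$ further chips, and the total is again at least $\gamma+2p$.
\end{proof}

The polygon $3\Upsilon$ needs a finer argument, because its interior hull $2\Upsilon$ has expected gonality smaller than its lattice width.

\begin{lem}\label{twoupsilon}
There is a smooth tropical plane curve of gonality at least $3$ with Newton polygon $2\Upsilon$ that has the following property. If $y$ and $y'$ are the feet of the two primitive segments of one side of $2\Upsilon$, then $|E-(y)-(y')|=\emptyset$ for every divisor $E$ of degree $3$ and positive rank.
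\end{lem}

\begin{proof}
Take $\Delta=2\Upsilon$ and $p=1$. Then $\Gamma'$ has genus one, so $\gon(\Gamma')\geq2$. The graph $W$ consists of a ring with vertices $x_1,x_2,x_3$, each joined to $o$ by one spoke of length one. Proposition \ref{count} with $\gamma=1$ shows that $\gon(\Gamma_t)\geq3$ for small $t$.

Suppose that the property fails for arbitrarily small $t$. The two feet on a side converge to the same vertex of the ring. By Lemmas \ref{limit} and \ref{hub}, we get an admissible divisor $D=2(o)+(z)$ on $W$ such that, after renumbering, $|D-2(x_1)|\neq\emptyset$.

The ring carries at most one chip. As in the proof of Proposition \ref{count}, there is a witness whose zero set is disjoint from the ring, so each of the three spokes has a chip assigned to it. Hence $z=o$, or $z$ is an interior point of a spoke.

If $z=o$, then $D\sim(x_1)+(x_2)+(x_3)$. This divisor is $x_1$-reduced, which contradicts $|D-2(x_1)|\neq\emptyset$. If $z$ is interior to the spoke ending at $x_i$, move the three chips outwards along the three spokes at equal speed. We get $D\sim(x_i)+(z')+(z'')$, with $z'$ and $z''$ interior to the other two spokes. For $l\neq i$, this divisor is $x_l$-reduced and has no chip at $x_l$, which contradicts admissibility.
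\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{upperbound}, it suffices to find a curve of gonality at least $c(\Delta)$. We use induction on the number of lattice points of $\Delta$. All choices can be made rational, and rescaling then makes the coefficients integers.

If $\Delta_1$ is empty, a point or a segment, any smooth curve will do: either $c(\Delta)=1$, or $c(\Delta)=2$ and the genus is positive. So let $\Delta_1$ be two-dimensional. The polygon $2\Upsilon$ is covered by Lemma \ref{twoupsilon}. In each remaining case we choose $p$ and a curve $\Gamma'$ with $\gon(\Gamma')\geq c(\Delta_p)$, and show that $\gon(\Gamma_t)\geq c(\Delta)$ for small $t$. If this fails, Lemma \ref{hub} provides an admissible divisor $D$ on $W$ with
\[
\deg(D)=c(\Delta)-1,\qquad D(o)\geq c(\Delta_p).
\]

\medskip
{\bf Case (1): $\Delta_1\cong d\Sigma$.} Here $c(\Delta)=d+2$. Take $p=1$, so that $D(o)\geq d-1$ and at most two chips lie away from the hub. For one of the three edge normals $n$ of $\Delta_1$, there is no chip at $x_0(n)$ or in the interior of the $d$ spokes ending there.

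A witness for $x_0(n)$ is positive at that vertex, and it is concave along these spokes by Lemma \ref{basic}(a). So it has positive slope at $o$ along each of them, and $D(o)\geq d$. Since $b_1=3d\geq d+2$, Proposition \ref{count} with $\gamma=d$ gives $\deg(D)\geq d+2$, a contradiction.

\medskip
{\bf Case (2): $\Delta\cong3\Upsilon$.} Here $c(\Delta)=6$. Take $p=1$ and let $\Gamma'$ be the curve of Lemma \ref{twoupsilon}. We have $\deg(D)=5$ and $b_1=6$, so Proposition \ref{count} with $\gamma=4$ excludes $D(o)\geq4$. Hence $D(o)=3$, and two chips lie away from the hub.

As in Case (1), there is an edge normal $n$ of $\Delta_1$ such that every witness for $x_0(n)$ has positive slope at $o$ along both spokes ending at $x_0(n)$. By the last part of Lemma \ref{hub}, there is a divisor $D'$ of degree $3$ and positive rank on $\Gamma'$ with $|D'-(y)-(y')|\neq\emptyset$, where $y$ and $y'$ are the feet on the corresponding side. This contradicts the choice of $\Gamma'$.

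\medskip
{\bf Case (3): all other polygons.} There is an index $p$ with $c(\Delta)=c(\Delta_p)+2p\leq b_p$. If $\Delta\cong d\Upsilon$ with $d\geq4$, take $p=1$ and note that $c(\Delta)=2d$, $c(\Delta_1)=2d-2$ and $b_1=3d-3$. Otherwise apply Proposition \ref{barrier}. Now Proposition \ref{count} with $\gamma=c(\Delta_p)$ gives $\deg(D)\geq c(\Delta)$, a contradiction.
\end{proof}

\section{Algebraic curves}\label{curves}

Let $\Gamma(\omega)$ be a curve as in Theorem \ref{main}, with $\omega$ integer valued. The proof of Proposition \ref{upperbound} shows that every Laurent polynomial whose coefficients have valuations $\omega$ defines a curve $X$ with
\[
c(\Delta)=\gon(\Gamma(\omega))\leq\gon(X)\leq c(\Delta).
\]
There is no restriction on the characteristic of the field or of its residue field.

\begin{proof}[Proof of Corollary \ref{generic}]
Let $k$ be an algebraically closed field, and let $K$ be as in Proposition \ref{upperbound} and contain $k((T))$. The non-degenerate Laurent polynomials with Newton polygon $\Delta$ form an open subset $U$ of an affine space over $k$. Taking closures in the toric surface gives a family of smooth projective curves over $U$.

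All of these curves have gonality at most $c(\Delta)$, by the argument of Proposition \ref{upperbound}. The locus where the gonality is smaller is closed in $U$. It does not contain the $K$-point $\sum_u T^{\omega(u)}x^u$, so its complement is a dense open subset of $U$.
\end{proof}

\section{What about other curves and higher rank?}\label{open}

The curves in Theorem \ref{main} are not isolated. By Lemma \ref{limit}, gonality is lower semicontinuous in the edge lengths, so all coefficients close to $\omega$ also give a curve of gonality $c(\Delta)$. However, Lemma \ref{hub} needs the inner part of the graph to be very small compared to the outer part. Our argument therefore says nothing about arbitrary triangulations and edge lengths, which are the subject of the stronger \cite[Conjecture 1.1]{LMNW}.

The method is also specific to rank one. The hull found in Proposition \ref{barrier} is only guaranteed to have $c(\Delta)$ boundary points, and Proposition \ref{count} cannot give a bound larger than this number of points. We do not know whether every polygon admits a tropical curve that shares the whole gonality sequence of the generic algebraic curve, as $K_d$ does for plane curves \cite{CP}.

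\end{document}
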